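\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,indentfirst}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\nb}{\bar{\mathfrak{n}}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\So}{S^{\circ}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}
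\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Reflexivity and invariant subspaces of the\\ Lie semigroup algebras of simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\A$ be the weak star closed algebra generated by a Lie semigroup of a
noncompact simple Lie group in an arbitrary irreducible unitary
representation. For a class of semigroups which includes $SL_n(\R_+)$, the
compression semigroups of convex cones and the Ol'shanskii semigroups, we
show that $\Lat\A$ is the lattice of submodules of a Jacquet module, and
that $\A$ is reflexive if and only if an associated algebra of matrices is
reflexive. In the spherical principal series this happens exactly at the
regular parameters. At a singular parameter, no proper Lie semigroup with
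interior points generates a reflexive algebra.
\end{abstract}

\section{Introduction}

We study the invariant subspaces and the reflexivity of the following
operator algebras. Let $G$ be a connected noncompact simple Lie group with
finite centre and Lie algebra $\g$. By a \emph{Lie semigroup} in $G$ we
mean a closed connected subsemigroup $S$, containing the identity $e$,
whose tangent wedge
\[ \w=\{X\in\g\mid \exp tX\in S\text{ for all }t\geq0\} \]
generates $\g$. We do not require $\exp\w$ to generate $S$. Let $\pi$ be a
unitary representation of $G$ on $H\ne0$ which is irreducible, or a finite
direct sum of irreducibles. The \emph{Lie semigroup algebra} $\A$ is the
weak star closed linear span of $\pi(S)$.

The two basic problems for a Lie semigroup algebra, of any Lie group, are
to find its lattice $\Lat\A$ of closed invariant subspaces and to decide
whether it is reflexive, that is, equal to $\Alg\Lat\A$. For noncommutative
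groups these have been solved one algebra at a time. Katavolos and
Power~\cite{KP1} proved that the parabolic algebra, which comes from the
Heisenberg group, is reflexive and that its lattice is a disc. For the
hyperbolic algebra of the $ax+b$ group they found the lattice
in~\cite{KP2}, and Levene and Power~\cite{LP} proved reflexivity. Kastis
and Power~\cite{KaP} treated the algebra generated by these two. The
closest result to ours is Levene's theorem~\cite{Le} that $SL_2(\R_+)$
generates a reflexive algebra in one reducible representation of $SL_2(\R)$
on $L^2(\R)$. We know of no earlier result for simple groups of higher
rank, and of no earlier nonreflexive Lie semigroup algebra. (For a
nonunitary representation of a discrete semigroup, see~\cite{AKT}.)

Our main result treats all $G$ and all $\pi$ at once. Let $\w^*$ be the cone
dual to $\w$ for the Killing form. We call $S$ \emph{wide} if $S$ and
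$\exp\w^*$ together lie in a proper closed subsemigroup of $G$. Examples
are the semigroup $SL_n(\R_+)$ of matrices with nonnegative entries and
determinant one, its analogue for any pointed convex cone, and the
Ol'shanskii semigroups. A proper Lie semigroup determines a parabolic
subgroup, and hence a Jacquet module $J$, which is a $\g$-module of finite
length consisting of distribution vectors of $\pi$. Write $\So$ for the
interior of $S$. We show in Theorem~\ref{thm:main} that if $S$ is wide then
\[ J'\longmapsto
\overline{\spn}\,\{\pi(f)\xi\mid f\in C_c^\infty(\So),\ \xi\in J'\} \]
is an isomorphism from the lattice of submodules of $J$ onto $\Lat\A$. In
particular $\Lat\A$ is homeomorphic to a projective algebraic set.
Moreover, $\A$ is reflexive if and only if a matrix algebra $\B$ is
reflexive, where $\B$ is the compression of $U(\g)$ to a finite dimensional
subspace of $J$. Reflexivity of $\B$ is necessary even if $S$ is not wide.

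We compute $\B$ for the spherical principal series of every $G$
(Theorem~\ref{thm:spherical}). At a regular parameter every wide semigroup
generates a reflexive algebra, and at a singular parameter \emph{every}
proper Lie semigroup generates a nonreflexive one. Among the lattices which
occur are the lattices of ideals of the cohomology rings of Grassmannians.
We also find that $SL_2(\R_+)$ generates a reflexive algebra in all but
exactly one of the irreducible unitary representations of $SL_2(\R)$.

In~\cite{LP} reflexivity is deduced from a description of a dense ideal of
Hilbert--Schmidt operators. Here the corresponding ideal is spanned by
finite rank operators, which arise as the coefficients in the asymptotic
expansion of $\pi$ along a ray in $S$. A leading term of this kind is used
in~\cite{KaP}. We prove density by unique continuation for the coefficient
functions of $\pi$, first from infinity and then across $\So$.

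\section{Lie semigroups in $G$}

Since $\w$ generates $\g$, the identity is a limit of points of
$\So$~\cite[Chapter~V]{HHL}. Thus $\So$ is a dense ideal of $S$. It is
connected, because for $x,y\in\So$ the connected subsets $xS$ and $Sy$ of
$\So$ meet at $xy$.

Let $h\in\g$ be hyperbolic, meaning that $\ad h$ is diagonalisable over
$\R$. Write $\g=\nb\oplus\fl\oplus\n$ for the decomposition by negative,
zero and positive eigenvalues, and $\bar N$, $L$, $N$ for the corresponding
\emph{connected} subgroups. Multiplication is an analytic diffeomorphism of
$\bar N\times L\times N$ onto an open set $\Omega$. We call $h$ an
\emph{axis} of $S$ if $h\neq0$, the eigenvalues of $\ad h$ are integers, and
\[ \exp h\in\So\subseteq\Omega. \]

\begin{lemma}\label{lem:axis}
Every Lie semigroup $S\neq G$ has an axis.
\end{lemma}

\begin{proof}
This follows from the theory of the flag type due to San Martin and
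Tonelli~\cite{SM,ST}, summarised in~\cite[Appendix~A]{DSU}. We use these
facts. There is a regular hyperbolic $h_0$ with $\exp h_0\in\So$. Let
$P_0=M_0AN_0$ be its minimal parabolic subgroup. The base point $x_0$ of
$G/P_0$ lies in a closed $S$-invariant set $\Sigma$ in which every $S$-orbit
is dense. Finally, there is a parabolic subgroup $P\supseteq P_0$ such that
$\Sigma$ is a union of fibres of $G/P_0\to G/P$, and the image of $\Sigma$
in $G/P$ lies in the open stable cell of every regular hyperbolic element
of $\So$.

Let $w$ be in the Weyl group $W_P$ of the Levi factor of $P$. The points
$x_0$ and $wx_0$ lie in $\Sigma$ and are fixed by $\exp h_0$. If $x$ is
either of them, then $(\So)^{-1}x$ is a neighbourhood of $x$, so it meets
the $S$-orbit of the other. Hence $sx_0=wx_0$ and $s'wx_0=x_0$ for some
$s,s'\in\So$. For $h'\in\log A$ the element $s'\exp(h')s$ lies in $P_0$ and
has $A$-component $\exp(w^{-1}h'+c_w)$, with $c_w$ constant. For large
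integers $k$ we have $\exp(h_0-wc_w/k)^k\in\So$, so $\So\cap P_0$ contains
an element with $A$-component $\exp(kw^{-1}h_0)$. Multiplying over $w$ gives
\[ m\exp(h_1)n\in\So,\qquad m\in M_0,\quad n\in N_0,\quad
h_1=k\sum_{w\in W_P}wh_0. \]
The parabolic subgroup defined by $h_1$ is $P$.

Perturb $m$ to have finite order and pass to a power, so that $m=e$. The
resulting element has the form $\exp(h_2)u$, where $h_2$ is
$N_0$-conjugate to a positive multiple of $h_1$ and $u$ is a unipotent
element of the centraliser of $h_2$. By the Jacobson--Morozov theorem, $u$
is a limit of elements of finite order in this centraliser. So
$\exp h\in\So$ for some positive multiple $h$ of $h_2$, and $h\neq0$ since
$e\notin\So$. Arbitrarily near $h$ there are regular hyperbolic elements
whose stable cell in $G/P$ is $\bar NP/P$. Therefore $S\subseteq\bar NP$,
and $\So\subseteq\Omega$ by connectedness. A small perturbation of $h$
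which preserves $\fl$, followed by multiplication by a positive integer,
makes the eigenvalues integers.
\end{proof}

Let $\kappa$ be the Killing form, so that
$\w^*=\{\zeta\in\g\mid\kappa(\zeta,\w)\subseteq[0,\infty)\}$. A proper Lie
semigroup with $\w^*\subseteq\w$ is certainly wide. We record three
families of wide semigroups.

(a) Let $C\subseteq\R^n$ be a closed pointed convex cone with interior
points, and let $S=\{g\in SL_n(\R)\mid gC\subseteq C\}$. This semigroup is
connected~\cite{RS}. Its wedge contains the traceless part of every matrix
which preserves $C$, in particular of $x\otimes y$ for $x\in C$ and
$y\in C^*$. So each $\zeta\in\w^*$ satisfies $y(\zeta x)\geq0$ for such
$x,y$, and hence preserves $C$ and lies in $\w$. If $x,y$ are interior
points and $y(x)=1$, then the traceless part of $x\otimes y$ is an axis.
The positive orthant gives $SL_n(\R_+)$.

(b) Let $(\cdot,\cdot)$ be the standard form of signature $(p,q)$, with
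$p,q\ge1$. Let $S$ be the identity component of the semigroup of those
$g\in SL_{p+q}(\R)$ which map $\{x\mid(x,x)\geq0\}$ into itself. Its wedge
contains $\mathfrak{so}(p,q)$ and the traceless parts of the maps
$(\cdot,x)x$. So each $\zeta\in\w^*$ satisfies $(\zeta x,x)\geq0$ for all
$x$, and lies in $\w$. An axis is $qI_p\oplus(-pI_q)$.

(c) Let $\g=\mathfrak h\oplus\mathfrak q$ be a noncompactly causal symmetric
pair. The extreme invariant cones $C_{\min}\subseteq C_{\max}$ in
$\mathfrak q$ are dual to each other, and $\exp(\mathfrak h+C_{\max})$
generates a proper closed semigroup~\cite{HO}. If
$C_{\min}\subseteq C\subseteq C_{\max}$, then the Ol'shanskii semigroup
generated by $\exp(\mathfrak h+C)$ has $\w^*\subseteq C_{\max}$, so it is
wide.

Wideness enters only through the next lemma.

\begin{lemma}\label{lem:wide}
Let $S$ be wide and let $g\in\So$. There is no nonzero nilpotent
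$\zeta\in\g$ such that both $\zeta$ and $\zeta'=\Ad(g^{-1})\zeta$ lie in
$\w^*$.
\end{lemma}

\begin{proof}
Let $S_1\neq G$ be the Lie semigroup generated by $S$ and $\exp\w^*$, and
choose an axis $h$ of $S_1$. In $\bigwedge^{\dim\n}\g$ the top eigenspace
of $h$ is a line $\R x_0$, which generates an irreducible $G$-module
$\Lambda$. Since $\g$ is simple it acts faithfully on $\Lambda$. Let
$y_0\in\Lambda^*$ be nonzero and vanish on the other eigenspaces. Then
$y_0(sx_0)\neq0$ for $s\in\Omega$, and so for $s\in S_1^\circ$. The
$G$-orbits of the lines $[x_0]$ and $[y_0]$ are compact, since their
stabilisers are parabolic.

Suppose that $\zeta$ exists, and take $k\geq1$ with
$\zeta^k\neq0=\zeta^{k+1}$ on $\Lambda$. By irreducibility and analyticity
there are $s,s'\in S_1^\circ$ such that $x=\zeta'^ks'x_0$ and
$y=y_0s\zeta^k$ are nonzero. As $t\to+\infty$,
\[ [\exp(t\zeta')s'x_0]\to[x],\qquad [y_0s\exp(t\zeta)]\to[y]. \]
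These limits lie in the compact orbits. So there are $c_t,c_t'\to e$ in $G$
with $[x]=[c_t'\exp(t\zeta')s'x_0]$ and $[y]=[y_0s\exp(t\zeta)c_t]$. For
large $t$,
\[ s\exp(t\zeta)\,(c_tgc_t')\,\exp(t\zeta')s'\in S_1^\circ, \]
and therefore $y(gx)\neq0$. This is impossible, because
$\zeta^kg\zeta'^k=\zeta^{2k}g=0$.
\end{proof}

\section{The Jacquet module and the algebra $\B$}

From now on $S\neq G$ is a Lie semigroup with a fixed axis $h$, and
$a_t=\exp th$. Weights are eigenvalues of $h$. Choose a Cartan involution
sending $h$ to $-h$, let $K$ be its maximal compact subgroup, and put
$M=K\cap L$. This is a compact connected group.

We write $H^\infty$ for the smooth vectors of $\pi$, $V$ for the $K$-finite
vectors, and $H^{-\infty}\supseteq H$ for the continuous antilinear
functionals on $H^\infty$. The complex enveloping algebra $U(\g)$ acts on
these spaces. Its centre is $Z(\g)$, and $U_k$ is its subspace of elements
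of degree at most $k$. For $f\in C_c^\infty(G)$ the operator
$\pi(f)=\int f(g)\pi(g)\,dg$ maps $H^{-\infty}$ into $H^\infty$. For
$u\in U(\g)$, both $u\pi(f)$ and $\pi(f)u$ have the form $\pi(Df)$, where
$D$ is an invariant differential operator whose order is the degree of $u$.

The following relation is a standard tool. We include the proof because the
bound on the degrees will be essential.

\begin{lemma}\label{lem:relation}
There are a monic polynomial $p$ of some degree $d\ge1$, finitely many
$X_j\in\n$ of weights $\alpha_j\geq1$, and $u_j\in U_{d-1}$, such that
$p(h)=\sum_ju_jX_j$ on $H^\infty$ and on $H^{-\infty}$.
\end{lemma}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, each $z\in Z(\g)\cap U_k$ is
congruent modulo $U_{k-1}\n$ to an element $\gamma(z)\in Z(\fl)$. Take a
Cartan subalgebra of $\g_\C$ containing $h$, with Weyl group $W_\C$ of order
$d$. Under the Harish-Chandra isomorphisms, $\gamma$ is the inclusion of
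rings of invariants followed by a translation. Since $h$ is a root of
$\prod_{w\in W_\C}(x-wh)$, there are a scalar $c$ and
$z_k\in Z(\g)\cap U_k$, with $z_0=1$, such that
$\sum_k(h+c)^{d-k}\gamma(z_k)=0$. Hence
$\sum_k(h+c)^{d-k}z_k\in U_{d-1}\n$.

If $\pi$ is irreducible then the $z_k$ act by scalars. So $\pi$ is
annihilated by an element $p(h)-r$, where $r\in U_{d-1}\n$ commutes with
$h$. For a direct sum, multiply the elements obtained for the summands.
\end{proof}

Let $\Xi=\{\lambda-k\mid p(\lambda)=0,\ k=0,1,2,\dots\}$. The \emph{Jacquet
module} of $\pi$ is the $\g$-module
\[ J=\{\xi\in H^{-\infty}\mid \xi\text{ is $M$-finite and }
\n^k\xi=0\text{ for some }k\}. \]
We use the fact that $V/\n V$ is an admissible $(\fl,M)$-module of finite
length~\cite[\S4.3]{W}. The same then holds for $V/\n^kV$, which is
filtered by quotients of the modules $\n^{\otimes j}\otimes V/\n V$. The
vectors of $J$ killed by $\n^k$ embed in the $M$-finite antidual of
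$V/\n^kV$, so $J$ is the direct sum of its generalised weight spaces
$J_\mu$. A nonzero vector of $J_\mu$ can be raised by $\n$ to a nonzero
$\n$-invariant vector, which is killed by $p(h)$. Thus $\mu\in\Xi$, and
each $J_\mu$ is killed by a fixed power of $\n$. It follows that $J_\mu$ is
an admissible $(\fl,M)$-module of finite length. Decomposing by $M$-types,
we get
\[ J=\bigoplus_iJ_i,\qquad i=(\mu,\tau)\in\Xi\times\widehat M,
\qquad\dim J_i<\infty. \]
Every nonzero subquotient of $J$ has an $\n$-invariant vector, and so has a
root of $p$ as a weight. Hence $J$ has finite length.

For a finite set $I$ of indices, let $E_I$ be the projection of $J$ onto
$J_I=\bigoplus_{i\in I}J_i$. If $I\subseteq I'$, then $E_I$ agrees on
$J_{I'}$ with an element of $U(\R h+\fm)$. In particular $E_I$ acts on all
subquotients of $J$. Fix a finite set $I$ such that $E_I$ is nonzero on
every composition factor of $J$, and put
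\[ E=E_I,\qquad F=J_I,\qquad \B=\{Eu|_F\mid u\in U(\g)\}. \]

Each $U_k$ is a finite dimensional module for $h$ and $M$. So, for given
$u$ and $i$, only finitely many of the maps $E_iuE_j$ and $E_juE_i$ are
nonzero. Consequently, for finite $I',I''$ and $u\in U(\g)$, there are
$u',u''\in U(\g)$ with
\begin{equation}\label{eq:absorb}
E_{I'}uE_{I''}=u'E_{I''}=E_{I'}u''\quad\text{on }J.
\end{equation}
It follows that $\B$ is a unital algebra of operators on the finite
dimensional space $F$.

\begin{lemma}\label{lem:corner}
The map $J'\mapsto EJ'$ is an isomorphism from the lattice of submodules of
$J$ onto $\Lat\B$, with inverse $F'\mapsto U(\g)F'$. Every $E_i$ is a finite
sum of operators $uEu'$ with $u,u'\in U(\g)$.
\end{lemma}

\begin{proof}
We have $EU(\g)F'=\B F'=F'$. The quotient $J'/U(\g)EJ'$ is killed by $E$,
so it is zero. This proves the first assertion.

Apply it also to $I'=I\cup\{i\}$ and the corresponding algebra $\B'$. It
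shows that $E\in\B'$ is nonzero on every composition factor of the faithful
$\B'$-module $J_{I'}$, and so on every simple $\B'$-module. Hence $E$
generates $\B'$ as an ideal. Since $E_i\in\B'$, the second assertion
follows from~\eqref{eq:absorb}.
\end{proof}

\section{Finite rank operators in $\A$}

We need the asymptotic expansion of matrix coefficients, which goes back to
Harish-Chandra; see~\cite{CM} and, for smooth vectors,
\cite[Chapters 4 and~15]{W}.

\begin{lemma}\label{lem:expansion}
There are linear maps $b_\mu\colon H^\infty\to H^{-\infty}$, zero for
$\mu\notin\Xi$, such that $\langle b_\mu v,v'\rangle$ is jointly continuous
and a power of $h-\mu$ annihilates the range of $b_\mu$, with the following
properties. For each $c>0$ there is a continuous seminorm $q$ on $H^\infty$
such that
\begin{equation}\label{eq:expansion}
\Big|\Big\langle\pi(a_t)\Big(v-\sum_{\operatorname{Re}\mu\geq-c}b_\mu v\Big),
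v'\Big\rangle\Big|\leq q(v)q(v')e^{-ct}\qquad(t\geq0).
\end{equation}
Each $b_\mu$ commutes with $\pi(L)$, and $ub_\mu=b_{\mu+\alpha}u$ when
$u\in U(\g)$ has weight $\alpha$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:relation} gives
\begin{equation}\label{eq:ode}
p(d/dt)\,\pi(a_t)=\sum_je^{-\alpha_jt}\,u_j\pi(a_t)X_j
\quad\text{on }H^\infty.
\end{equation}
Let $\phi_{v,v'}(t)=\langle\pi(a_t)v,v'\rangle$. Choose
$\varepsilon\in(0,1)$ so that no root of $p$ has real part in
$\varepsilon+\Z$. We claim that for each integer $k\geq0$, the function
$\phi_{v,v'}$ is a finite combination of functions $t^me^{\mu t}$ with
$\mu\in\Xi$, whose coefficients are continuous sesquilinear forms in
$(v,v')$, plus a remainder bounded by
$q_k(v)q_k(v')e^{(\varepsilon-k)t}$ for a continuous seminorm $q_k$.

For $k=0$ this holds by unitarity. Given the claim for $k$,
equation~\eqref{eq:ode} shows that $p(d/dt)\phi_{v,v'}$ has the form claimed
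for $k+1$. For a root $\lambda$ of $p$, we invert $d/dt-\lambda$ on a
remainder $\psi$ by one of
\begin{equation}\label{eq:inverse}
\int_0^te^{\lambda(t-s)}\psi(s)\,ds,\qquad
-\int_t^\infty e^{\lambda(t-s)}\psi(s)\,ds,
\end{equation}
according as $\operatorname{Re}\lambda$ is less than or greater than
$\varepsilon-k-1$. This preserves the bound up to a constant. The
exponential polynomial part has a preimage of the same kind. What is left
of $\phi_{v,v'}$ solves the homogeneous equation, and its initial data are
continuous forms. This proves the claim.

An exponential polynomial which is $O(e^{-ct})$ has no exponent with real
part greater than $-c$. So the part $\phi^\mu_{v,v'}$ with exponent $\mu$ is
independent of $k$ for large $k$. Define
$\langle b_\mu v,v'\rangle=\phi^\mu_{v,v'}(0)$. Comparing expansions in
$\pi(a_{t+s})=\pi(a_s)\pi(a_t)$ gives
$\phi^\mu_{v,v'}(s)=\langle\pi(a_s)b_\mu v,v'\rangle$. This
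yields~\eqref{eq:expansion} and the assertion about $h-\mu$. For the last
assertions, compare expansions in $\pi(l)\pi(a_t)=\pi(a_t)\pi(l)$ and
$u\pi(a_t)=e^{-\alpha t}\pi(a_t)u$.
\end{proof}

In particular the range of $b_\mu$ is killed by a power of $\n$. For
$\tau\in\widehat M$ let $P_\tau$ be the isotypic projection, given on
$H^{\pm\infty}$ by integration over $M$. For $i=(\mu,\tau)$ we obtain
continuous maps
\[ b_i=P_\tau b_\mu\colon H^\infty\to J_i,\qquad
\beta=\sum_{i\in I}b_i\colon H^\infty\to F. \]
For $u\in U(\g)$ we have $P_\tau u=\sum_\sigma P_\tau uP_\sigma$, with
finitely many nonzero terms. Hence
\begin{equation}\label{eq:equivariant}
b_iu=\sum_jE_iu\,b_j,
\end{equation}
where the sum is again finite.

Let $\D=C_c^\infty(\So)$. Define spaces of bounded operators $F\to H$ and
$H\to F$ by
\[ \X=\{\pi(f)|_F\mid f\in\D\},\qquad \Y=\{\beta\pi(f)\mid f\in\D\}. \]
Since $\So$ is an ideal, and by \eqref{eq:absorb} and
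\eqref{eq:equivariant},
\begin{equation}\label{eq:modules}
\pi(S)\X\subseteq\X,\quad \Y\pi(S)\subseteq\Y,\quad
\X\B\subseteq\X,\quad \B\Y\subseteq\Y.
\end{equation}
By Lemma~\ref{lem:corner} and \eqref{eq:equivariant}, each $b_i$ is a finite
sum of maps $u\beta u'$. So
\begin{equation}\label{eq:allb}
\pi(f)b_i\pi(f')\in\spn\X\Y\qquad\text{for all $i$ and all }f,f'\in\D.
\end{equation}

The next proposition links $\A$ and $\B$ in the manner of a Morita context.
Its last assertion is a form of the nondegeneracy of Casselman's pairing,
which is due to Mili\v ci\'c and to Hecht and Schmid~\cite{HS};
see~\cite[Theorem~2.3]{Y}.

\begin{proposition}\label{prop:context}
We have $\X\Y\subseteq\A$, $\ \Y\A\X\subseteq\B$ and $1_F\in\spn\Y\X$.
\end{proposition}

\begin{proof}
Choose a neighbourhood $O$ of $e$ in $L$ with $Oa_1\subseteq\So$. Then
$O^ka_k\subseteq\So$, and the sets $O^k$ exhaust $L$. So $Ma_t\subseteq\So$
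for all large $t$. For such $t$ and $f,f'\in\D$, the operator
$\pi(f)P_\tau\pi(a_t)\pi(f')$ lies in $\A$. By~\eqref{eq:expansion} it has
an asymptotic expansion in operator norm, with terms
$\pi(f)P_\tau\pi(a_t)b_\mu\pi(f')$. A functional which annihilates $\A$ must
annihilate each term identically in $t$. Setting $t=0$ shows that
$\pi(f)b_i\pi(f')\in\A$, and so $\X\Y\subseteq\A$.

We next compute $\beta\pi(f)\xi$ for $\xi\in F$. Write $g\in\Omega$ as
$\exp(Y)\,l\exp(X)$, with $Y\in\nb$, $l\in L$ and $X\in\n$. The vector
$\pi(\exp X)\xi=\sum_kX^k\xi/k!$ is a finite sum of vectors
$\xi_\lambda(X)\in J_\lambda$ which are polynomial in $X$. Let $y_k(Y)$ be
the component of weight $-k$ of the formal series $e^Y$. We have
\[ \pi(a_tg)\xi=\pi(\exp\Ad(a_t)Y)\sum_\lambda\pi(l)\pi(a_t)\xi_\lambda(X), \]
and $\Ad(a_t)Y$ is a polynomial in $e^{-t}$ without constant term. Pair
with a smooth vector and apply Taylor's formula in $e^{-t}$ to the first
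factor. This gives an asymptotic expansion, locally uniform in $g$, with
terms $\pi(a_t)y_k(Y)\pi(l)\xi_\lambda(X)$ of exponent $\lambda-k$. Since
$\So\subseteq\Omega$, we may integrate against $f\in\D$ and obtain
\begin{gather*}
\beta\pi(f)\xi=\int f(g)\Gamma(g)\xi\,dg,\\
\Gamma(g)\xi=\sum_{(\mu,\tau)\in I}\ \sum_{\lambda-k=\mu}
P_\tau\,y_k(Y)\pi(l)\xi_\lambda(X)\in F.
\end{gather*}

For $\eta\in J$ and $v\in H^\infty$, the function
$l\mapsto\langle\pi(l)\eta,v\rangle$ is $Z(\fl)$-finite and right
$M$-finite, so it is analytic by elliptic regularity. Thus $\Gamma$ is an
analytic operator valued function on $\Omega$, and $\Gamma(e)=1_F$. For
fixed $X$ and $Y$, every derivative of $\Gamma$ in $l$ at $l=e$ has the form
$Eu|_F$. Since $L$ is connected, $\Gamma(\Omega)\subseteq\B$.

It follows that $\beta\pi(f')\pi(s)\pi(f)|_F\in\B$ for $s\in S$ and
$f,f'\in\D$, and hence $\Y\A\X\subseteq\B$. Finally, letting $f,f'$ tend to
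point masses shows that $\spn\Y\X$ contains $\Gamma(g)$ for all $g$ in the
open set $\So\So$. By analyticity it contains $\Gamma(e)$.
\end{proof}

\section{Density of the finite rank operators}

Let $\I$ be the weak star closed span of $\X\Y$. By~\eqref{eq:modules} and
Proposition~\ref{prop:context} it is an ideal of $\A$. Let $Z$ be the
interior of $\{g\in G\mid\pi(g)\in\I\}$, so that $SZS\subseteq Z$. By the
Hahn--Banach theorem, $Z$ is the largest open set on which all the functions
\[ \omega_T(g)=\tr(T\pi(g)),\qquad T\text{ of trace class and annihilating }\I, \]
vanish.

The first step is a uniqueness theorem at infinity. Theorems of this type
were proved by Baouendi and Goulaouic~\cite{BG} for Fuchsian equations, and
by Oshima and by van den Ban and Schlichtkrull~\cite{BS} for eigenfunctions
on symmetric spaces. We argue directly, using the cutoff functions of
Ehrenpreis.

\begin{proposition}\label{prop:infinity}
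The set $Z\cap\So$ is not empty.
\end{proposition}

\begin{proof}
Fix a closed ball $O$ in an analytic coordinate chart of $\So$, and a smaller
concentric open ball $O_1$. Let $T$ annihilate $\I$. For smooth $f,f'$
supported in $O$, put
\[ \phi_{f,f'}(t)=\tr\big(T\pi(f)\pi(a_t)\pi(f')\big)
=\iint f(x)f'(y)\,\omega_T(xa_ty)\,dx\,dy. \]
The Fourier series of $f$ under right translation by $M$ converges in
$C_c^\infty(G)$. So \eqref{eq:allb} implies that
$\pi(f)b_\mu\pi(f')\in\I$. The operator $\pi(f)\pi(a_t)b_\mu\pi(f')$ is a
finite combination of the operators $\pi(f)h^kb_\mu\pi(f')$, so it too lies
in $\I$. By~\eqref{eq:expansion}, $\phi_{f,f'}$ therefore decays faster than
every exponential. Moreover, if we fix $c$ greater than the moduli of the
roots of $p$, then there is an integer $r$, independent of $T$, such that
\[ |\phi_{f,f'}(t)|\leq C_T\|f\|_{C^r}\|f'\|_{C^r}\,e^{-ct}\qquad(t\ge0). \]

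By~\eqref{eq:ode} there are differential operators $D_j$ and $D_j'$ with
analytic coefficients, of orders at most $d-1$ and $1$, such that
\[ p(d/dt)\phi_{f,f'}=\sum_je^{-\alpha_jt}\phi_{D_jf,\,D_j'f'}. \]
Because of the rapid decay, $\phi_{f,f'}$ is recovered from the right hand
side by $d$ applications of the second integral in~\eqref{eq:inverse}. On a
function bounded by $e^{-(c+k)t}$, each application gains a factor $1/k$.
Induction on $k$ now gives
\begin{equation}\label{eq:iterate}
|\phi_{f,f'}(t)|\leq\frac{C_Te^{-(c+k)t}}{(k!)^d}\sum_{j_1,\dots,j_k}
\|D_{j_1}\cdots D_{j_k}f\|_{C^r}\|D'_{j_1}\cdots D'_{j_k}f'\|_{C^r}.
\end{equation}

There are smooth functions $\chi_k$ supported in $O$, with
$0\leq\chi_k\leq1$ and $\chi_k=1$ on $O_1$, such that
$|\partial^\gamma\chi_k|\leq(C_0k)^{|\gamma|}$ for $|\gamma|\leq dk+r$
\cite[Theorem~1.4.2]{H2}. Take $f=\chi_k\theta$ and $f'=\chi_k\theta'$, where
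$\theta,\theta'$ are polynomials in the coordinates. The constants
$C_1,C_2,\dots$ below do not depend on $k,T,\theta$ or $\theta'$.

The coefficients of $D_j$ and $D_j'$ are holomorphic and uniformly bounded
on the polydiscs of some radius $\delta$ about the points of $O$. To
evaluate the derivatives in~\eqref{eq:iterate} at a point, we may replace
$\chi_k$ by its Taylor polynomial of degree $dk+r$ at that point. This
polynomial is bounded by $C_1^k$ on the polydisc. Apply Cauchy's estimates,
reducing the radius by $\delta/(k+1)$ at each step. Each $D_j$ costs a
factor $C_2k^{d-1}$, each $D_j'$ costs $C_2k$, and each $C^r$ norm costs
$C_2k^r$. So the sum in~\eqref{eq:iterate} is at most
$C_{\theta,\theta'}C_3^kk^{dk}$. Since $k!\geq(k/e)^k$,
\[ |\phi_{\chi_k\theta,\chi_k\theta'}(t)|\leq
C_TC_{\theta,\theta'}(C_4e^{-t})^k. \]

Fix a positive integer $t>\log C_4$. Let $k\to\infty$ along a subsequence
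for which $\chi_k$ has a weak star limit $\chi$ in $L^\infty(O)$. We get
\[ \iint\chi(x)\chi(y)\theta(x)\theta'(y)\,\omega_T(xa_ty)\,dx\,dy=0 \]
for all $\theta,\theta'$. By the Weierstrass theorem $\omega_T$ vanishes on
$O_1a_tO_1$. This is an open subset of $\So$ which does not depend on $T$.
\end{proof}

For the second step we use Holmgren's theorem~\cite[Theorem~5.3.1]{H1}. Let
$D$ be a differential operator with analytic coefficients, and let $\psi$ be
a smooth real function near $g$ with $\psi(g)=0$. Suppose that the principal
symbol of $D$ is nonzero at $d\psi(g)$. Then there is a neighbourhood of $g$
on which every distribution solution of $D\omega=0$ that vanishes on
$\{\psi>0\}$ is zero.

\begin{proposition}\label{prop:density}
If $S$ is wide then $\I=\A$.
\end{proposition}

\begin{proof}
It is enough to show that $\So\subseteq Z$. If this fails, then $Z\cap\So$
is a nonempty proper open subset of the connected manifold $\So$. So some
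open coordinate ball contained in $Z$ has a boundary point
$g\in\So\setminus Z$. Near $g$ write the ball as $\{\psi>0\}$, with
$d\psi(g)\neq0$. Define $\zeta\neq0$ in $\g$ by
\[ \kappa(\zeta,X)=\frac{d}{dt}\Big|_{t=0}\psi(\exp(tX)g). \]
If $\kappa(\zeta,X)<0$ for some $X\in\w$, then $\exp(-tX)g\in Z$ for small
$t>0$, and so $g\in SZ\subseteq Z$. Therefore $\zeta\in\w^*$. The same
argument with $g\exp(-tX)$ shows that $\Ad(g^{-1})\zeta\in\w^*$.

By Lemma~\ref{lem:wide}, $\zeta$ is not nilpotent, so
$\tr(\ad\zeta)^k\neq0$ for some $k\geq1$. Symmetrising the invariant
polynomial $X\mapsto\tr(\ad X)^k$ gives an element $z\in Z(\g)$ which, as a
differential operator on $G$, is noncharacteristic at $d\psi(g)$. Since $z$
acts by a scalar on each irreducible summand of $\pi$, some monic polynomial
in $z$ annihilates every $\omega_T$ in the sense of distributions. This
operator is also noncharacteristic at $d\psi(g)$. By Holmgren's theorem all
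the $\omega_T$ vanish on one neighbourhood of $g$, which contradicts
$g\notin Z$.
\end{proof}

\section{Reflexivity}

Square brackets will denote closed linear spans. By~\eqref{eq:modules} we
have order preserving maps
\begin{align*}
\Phi&\colon\Lat\B\to\Lat\A, & \Phi(F')&=[\X F'],\\
\Psi&\colon\Lat\A\to\Lat\B, & \Psi(\K)&=[\Y\K].
\end{align*}

\begin{theorem}\label{thm:general}
Let $S\neq G$ be any Lie semigroup.

(i) $\Psi\Phi$ is the identity on $\Lat\B$.

(ii) If $\A$ is reflexive then so is $\B$.

(iii) $\A$ has no nontrivial invariant subspace if and only if $J$ is
simple, and in that case $\A$ contains every bounded operator.
\end{theorem}

\begin{proof}
Part (i) holds because $1_F\in\spn\Y\X\subseteq\B$.

Let $R\in\Alg\Lat\B$. For $\K\in\Lat\A$ we have
$\X R\Y\K\subseteq[\X\Y\K]\subseteq\K$. Thus
\begin{equation}\label{eq:hull}
\X(\Alg\Lat\B)\Y\subseteq\Alg\Lat\A.
\end{equation}
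If $\A$ is reflexive then $(\Y\X)R(\Y\X)\subseteq\Y\A\X\subseteq\B$, and so
$R\in\B$. This proves (ii).

By Proposition~\ref{prop:infinity}, $\I$ contains a unitary operator. So
$F\neq0$, the ranges of the operators in $\X$ span a dense subspace of $H$,
and $\Y$ separates the points of $H$. If $\Lat\A$ is trivial then $J$ is
simple, by (i) and Lemma~\ref{lem:corner}. If $J$ is simple then $\B$
contains every operator on $F$, by Burnside's theorem. In that case
$\X\B\Y\subseteq\A$ has weak star dense span in the bounded operators.
\end{proof}

We give subspace lattices the strong operator topology of their orthogonal
projections. Note that $\Lat\B$ is an algebraic subset of the union of the
Grassmannians of $F$.

\begin{theorem}\label{thm:main}
Let $S$ be a wide Lie semigroup in $G$, and let $\pi$ be any finite direct
sum of irreducible unitary representations.

(i) The map $J'\mapsto[\pi(\D)J']$ is an isomorphism from the lattice of
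$\g$-submodules of $J$ onto $\Lat\A$. The map $\Phi$ is a lattice
isomorphism and a homeomorphism of $\Lat\B$ onto $\Lat\A$.

(ii) The algebras $\A$ and $\Alg\Lat\A$ are the weak star closed spans of
the sets of finite rank operators $\X\B\Y$ and $\X(\Alg\Lat\B)\Y$
respectively.

(iii) $\A$ is reflexive if and only if the matrix algebra $\B$ is reflexive.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:density} the identity operator lies in $\I$, so
$v\in[\X\Y v]$ for every $v\in H$. Hence $\Phi\Psi(\K)=\K$ for
$\K\in\Lat\A$. Thus $\Phi$ is a lattice isomorphism, and
\begin{equation}\label{eq:Phi}
\Phi(F')=\{v\in H\mid\Y v\subseteq F'\}.
\end{equation}
Lemma~\ref{lem:corner} gives $[\pi(\D)J']=\Phi(EJ')$, and with it the first
assertion of (i).

Let $F_k\to F'$ in $\Lat\B$, and let $Q_k$ be the projection onto
$\Phi(F_k)$. Then $Q_kv\to v$ for $v\in\X F'$, and so for $v\in\Phi(F')$. If
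$v\perp\Phi(F')$, then every weak limit point of $(Q_kv)$ lies in $\Phi(F')$
by~\eqref{eq:Phi}, so $\|Q_kv\|^2=\langle Q_kv,v\rangle\to0$. Hence $\Phi$ is
continuous. It is a homeomorphism because $\Lat\B$ is compact.

The assertion about $\A$ in (ii) is Proposition~\ref{prop:density}. Let
$T\in\Alg\Lat\A$. For $F'\in\Lat\B$ we have
$\Y T\X F'\subseteq\Psi\Phi(F')=F'$, so $\Y T\X\subseteq\Alg\Lat\B$. Therefore
\[ (\X\Y)T(\X\Y)\subseteq\X(\Alg\Lat\B)\Y. \]
Since $1\in\I$ and multiplication is separately weak star continuous, $T$
lies in the weak star closed span of the right hand side. Together
with~\eqref{eq:hull} this proves (ii). Part (iii) follows from (ii) and
Theorem~\ref{thm:general}(ii).
\end{proof}

We now work out the consequences for the spherical principal series. Let
$\fa\ni h$ be a maximal abelian subspace of $\fk^\perp$. Let $W$ be the
restricted Weyl group, $W_h$ the stabiliser of $h$, and $\Pol$ the algebra of
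polynomials on $\fa_\C^*$. Choose a minimal parabolic subgroup
$P_0=M_0AN_0$ with $A=\exp\fa$ and $N\subseteq N_0$. For $\nu\in i\fa^*$, let
$\pi_\nu$ be the representation on $L^2(G/P_0)$ unitarily induced from the
character $e^\nu$ of $A$. We call $\nu$ \emph{regular} if its stabiliser
$W_\nu$ is trivial, and \emph{singular} otherwise. Put
\[ R_\nu=\Pol^{W_h}\big/\big(q-q(\nu)\mid q\in\Pol^W\big). \]
By Chevalley's theorem, $R_\nu$ is a complete intersection of dimension
$|W|/|W_h|$ over $\C$. So it is a Frobenius algebra, and taking annihilators
reverses its lattice of ideals.

We quote two results. First, the $\g$-module $Y_G=U(\g)/U(\g)\fk$ has
endomorphism algebra $Y_G^K\cong\Pol^W$. Kostant's theorem
(\cite{Ko}, \cite[\S\S11.2--11.3]{W}) says that for imaginary $\nu$ the
module $Y_G\otimes_{\Pol^W}\C_\nu$ is irreducible and is the module of
$K$-finite vectors of $\pi_\nu$. In particular $\pi_\nu$ is irreducible and
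$\pi_{w\nu}\cong\pi_\nu$. The same holds for the reductive group $L$, with
$Y_L=U(\fl)/U(\fl)\fm$ and $\Pol^{W_h}$.

Second, the Casselman--Wallach theorem~\cite[\S11.6]{W} and Frobenius
reciprocity imply that every $M$-finite functional on $V/\n V$ extends
continuously to $H^\infty$. So the space $J^\n$ of $\n$-invariants of $J$ is
the whole $M$-finite antidual of $V/\n V$.

\begin{proposition}\label{prop:spherical}
For $\pi=\pi_\nu$ we can choose $F$ to be the antidual of $R_\nu$, and then
$\B$ consists of the adjoints of the multiplication operators on $R_\nu$.
\end{proposition}

\begin{proof}
Since $\g=\n+\fl+\fk$ and $(\n+\fl)\cap\fk=\fm$, we have $Y_G/\n Y_G=Y_L$. The
induced map of endomorphism algebras is the inclusion
$\Pol^W\subseteq\Pol^{W_h}$, up to translation by the character
$\rho_\n=\frac12\tr\ad|_\n$ of $\fl$. Hence
\begin{equation}\label{eq:VnV}
V/\n V\cong\big(Y_L\otimes_{\Pol^{W_h}}R_\nu\big)\otimes\C_{\rho_\n}.
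\end{equation}
The $M$-fixed part of this module is $R_\nu$, on which $U(\fl)^M$ acts as
the algebra of all multiplications. The characters of $R_\nu$ are the
evaluations at the points $w\nu$. So every composition factor
of~\eqref{eq:VnV} is a spherical principal series module of $L$ with a
parameter $w\nu$, twisted by $\rho_\n$.

Put $\rho=\rho_\n(h)$. All weights of $V/\n V$ have real part $\rho$.
Replacing $h$ by $-h$, we see that all $h$-weights of $V/\nb V$ have real
part $-\rho$. The weights of $J^\n$ have real part $-\rho$, and every weight
vector of $J$ can be raised into $J^\n$. So $J_\mu=0$ for
$\operatorname{Re}\mu>-\rho$, and $J^\n$ is the sum of the $J_\mu$ with
$\operatorname{Re}\mu=-\rho$.

We claim that $J^\n$ generates $J$. Suppose that $J_i\not\subseteq\nb J$,
where $i=(\mu,\tau)$. Choose a functional $\ell\neq0$ on $J_i$ which
vanishes on $J_i\cap\nb J$. Proposition~\ref{prop:context}, applied with an
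index set containing $i$, shows that $b_i$ is onto. So $\ell b_i$ is nonzero
on $V$. By~\eqref{eq:equivariant} it vanishes on $\nb V$, and on
$(h-\mu)^kV$ for some $k$. Hence $\operatorname{Re}\mu=-\rho$. Thus
$J_\mu\subseteq\nb J$ whenever $\operatorname{Re}\mu<-\rho$, and the claim
follows by descending induction on $\operatorname{Re}\mu$.

It follows that $J$ is a quotient of a module filtered by the modules
$M_\sigma=U(\g)\otimes_{U(\fl+\n)}\sigma$, where $\sigma$ runs through the
composition factors of $J^\n$. We show that each $M_\sigma$ is simple.
Realise $\pi$ as $\pi_{w\nu}$, on functions on $G$, with $w\nu$ the parameter
corresponding to $\sigma$. Restriction of functions to $L$ then embeds
$\sigma$ in $J^\n$. On $\bar N\times L$, the smooth vectors include the
products of arbitrary functions in $C_c^\infty(\bar N)$ with smooth vectors
of the principal series of $L$. So the map
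$M_\sigma=U(\nb)\otimes\sigma\to J$ is injective. A nonzero submodule of
$M_\sigma$ meets $J^\n\cap M_\sigma=\sigma$, and therefore equals $M_\sigma$.

Thus every composition factor of $J$ is some $M_\sigma$, and contains an
$M$-fixed vector whose weight has real part $-\rho$. We may therefore take
$F=(J^\n)^M$. Since $\n F=0$ and $E\nb J=0$, the algebra $\B$ is the
compression of $U(\fl)$. Averaging over $M$ shows that it is the image of
$U(\fl)^M$, and the result follows from~\eqref{eq:VnV}.
\end{proof}

\begin{theorem}\label{thm:spherical}
Let $S\neq G$ be a Lie semigroup and let $\pi=\pi_\nu$.

(i) If $\nu$ is singular then $\A$ is not reflexive.

(ii) If $S$ is wide then $\Lat\A$ is isomorphic to the lattice of ideals of
$R_\nu$.

(iii) If $S$ is wide and $\nu$ is regular then $\A$ is reflexive, and
$\Lat\A$ is a Boolean algebra with $|W|/|W_h|$ atoms.
\end{theorem}

\begin{proof}
The algebra $R_\nu$ has $|W_h\backslash W/W_\nu|$ characters. So it is
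semisimple exactly when $W_\nu$ fixes every point of the orbit $Wh$. Since
$\g$ is simple and $h\neq0$, this orbit spans $\fa$. Thus $R_\nu$ is
semisimple exactly when $\nu$ is regular. In that case $\B$ is the algebra
of all diagonal matrices in some basis, which is reflexive.

Otherwise $R_\nu=R'\times R''$, where $R'\neq\C$ is a local algebra, with
character $\chi$ say, and $R''$ may be zero. The map
$(r',r'')\mapsto(\chi(r')1,0)$ leaves every ideal invariant but is not a
multiplication. So $\B$ is not reflexive. Now apply
Proposition~\ref{prop:spherical} and Theorems~\ref{thm:general}
and~\ref{thm:main}.
\end{proof}

For $SL_n(\R_+)$, and for all the semigroups of example (a),
\[ R_\nu=\C[x]\big/\big((x-\nu_1)\cdots(x-\nu_n)\big). \]
So $\Lat\A$ is a product of finite chains, and $\A$ is reflexive precisely
when the $\nu_j$ are distinct. When $\nu=0$ we have the natural
representation on $L^2$ of the manifold of complete flags in $\R^n$, and
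there are exactly $n+1$ invariant subspaces. These must be the spaces of
functions carried by the flags whose $k$-dimensional member meets the
interior of $C$, for $0\leq k\leq n$. Thus $\Lat\A$ is a finite nest,
although $\A$ is not a nest algebra. In example (b), $R_0$ is Borel's
presentation of the cohomology ring of the Grassmannian of $p$-planes in
$\C^{p+q}$.

\begin{corollary}\label{cor:sl2}
Let $S=SL_2(\R_+)$ and let $\pi$ be an irreducible unitary representation of
$SL_2(\R)$.

(i) If $\pi$ is trivial, in the discrete series, or a limit of discrete
series, then $\A$ contains every bounded operator.

(ii) If $\pi\not\cong\pi_0$ is in the principal or complementary series, then
$\A$ is reflexive and $\Lat\A$ is a Boolean algebra with two atoms.

(iii) If $\pi\cong\pi_0$, then $\Lat\A$ has three elements and $\A$ is not
reflexive.
\end{corollary}

\begin{proof}
The trivial representation is clear, and (iii) is a case of
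Theorem~\ref{thm:spherical}. Take the axis
$h=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, for which $M$
is trivial and $\n$ has weight $2$. If $\pi$ has infinitesimal character
$\pm\lambda$, then every composition factor of $J$ has highest weight
$-1+\lambda$ or $-1-\lambda$. A functional on $V/\n V$ satisfies a three term
recurrence along the $K$-types, so $\dim J^\n\leq1$ in case (i) and
$\dim J^\n\leq2$ in case (ii).

In case (i), with lowest $K$-type $\pm k$, we have $\lambda=k-1\ge0$. The
embedding of $V$ in a principal series module gives a vector of weight $-k$
in $J^\n$. This is the top weight of $J$ and has multiplicity one, and it is
the only possible highest weight of a composition factor. So $J$ is simple.

In case (ii) either $\lambda$ is nonzero and imaginary or $0<\lambda<1$. The
two induced realisations of $V$ give vectors of weights $-1\pm\lambda$ in
$J^\n$. These weights are not congruent modulo $2$, so $J$ is the direct sum
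of two inequivalent simple modules. With $F=J^\n$, the algebra $\B$ consists
of the diagonal $2\times2$ matrices.
\end{proof}

\begin{remark}
Levene's representation~\cite{Le} is the sum of the two limits of discrete
series. Here $J$ is the sum of two copies of one simple module, and $\B$ is
the algebra of scalars on $\C^2$. So Theorem~\ref{thm:main} recovers his
reflexivity theorem, and identifies the nontrivial invariant subspaces with
the points of the Riemann sphere.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main}(i) needs some hypothesis on $S$. Take two closed arcs
of the projective line, one in the interior of the other, and let
$S\subseteq SL_2(\R)$ be generated by the one-parameter semigroups which map
each arc into itself. Then $S$ preserves every intermediate arc, so in the
principal series $\Lat\A$ contains an infinite chain. We do not know whether
reflexivity of $\B$ implies that of $\A$ when $S$ is not wide.
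\end{remark}

\end{document}
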